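# Exact Local Moment and Screening Temperature of an Anderson Impurity in a Dilute Rashba-Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the many-body problem of an Anderson impurity in a Fermi gas in the limit of strong Rashba spin-orbit coupling $\lambda$, for every repulsion $U$ and, at fixed density, every temperature. The solution follows from two-sided bounds on the partition function that hold for any bath. At $U=\infty$ the ground-state moment is strictly smaller than the previously reported $2/3$ and lies between $0.615$ and $0.635$. A moment of exactly $2/3$, with Curie constant $4/9$, appears in an intermediate range of temperatures. It is screened at $T_K\sim\lambda^{4/3}/\ln\lambda$.

---

Spin-orbit coupling can make the density of states of a Fermi gas diverge at the band edge. Agarwala and Shenoy [1] studied an Anderson impurity in such a gas, using Hartree-Fock theory, a variational state with a rigid Fermi sea, and quantum Monte Carlo. They found a fractional local moment of $2/3$ and a Kondo scale growing as $\lambda^{4/3}$. They traced both to a one-particle bound state with impurity weight $Z=2/3$, a weight also known from photonic band edges [2].

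Later work has been numerical or perturbative. The numerical renormalization group has been applied to the helical Rashba gas [3], to the Kondo model at low density [4], and to the $2/3$ moment in a quantum wire [5]. The problem of two fermions in an empty band is exactly solvable [6], but that solution gives no control over further particles. For the Kondo chain, the claim that further particles add no binding energy was left as a conjecture [7]. Three questions therefore remain. How much does the Fermi sea change the two-fermion state? Is the moment equal to $Z$? At what temperature is it screened in a gas of fixed density?

Here we answer all three at large $\lambda$. We prove that the many-body partition function is bounded by a sum over three charge states of the impurity, and that the bound is attained in the dilute limit. This gives the moment and the Curie constant at all temperatures. The same method proves the conjecture of Ref. [7]. Proofs are in the Supplementary Information (SI), and none uses a numerical computation.

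**Formulation:** We take the model and ultraviolet regularization of Ref. [1], with $\hbar$ and the mass equal to one. An impurity level $\varepsilon_d$ with repulsion $Un_\uparrow n_\downarrow$ hybridizes with strength $V$ with a gas of density $n_0=k_F^3/3\pi^2$. The density of states is

$$\rho(\omega)=\frac1{\pi^2}\Big(\sqrt{2\omega}+\frac{\lambda^{1-2r}\omega^r}{\sqrt2}\Big),\qquad \omega>0,\quad -1<r<0 .$$

The isotropic three-dimensional Rashba gas has $r=-1/2$. At $U=0$ the impurity spectral measure is $\nu=Z\delta_{-B}+A(\omega)d\omega$, and it is determined by

$$F(x)\equiv\int\frac{\nu(d\omega)}{\omega+x}=\frac1{x+\varepsilon_d-\gamma x^r+V^2\sqrt x/(\sqrt2\pi)},\qquad \gamma=\frac{V^2\lambda^{1-2r}}{2\sqrt2\,\pi|\sin\pi r|}.\tag{1}$$

Here $B$ is the binding energy of one fermion. Let $B_2$ be the total binding energy of two interacting fermions, and put $\Delta=B_2-B$. For the bath (1), $\Delta>0$ at every $U\le\infty$ (SI, S1).

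Write $\beta=1/T$, $z=e^{\beta\mu}$ and $S=n_\uparrow-n_\downarrow$. As in Ref. [1], the moment is $\langle S^2\rangle$ and the susceptibility is $\chi=\int_0^\beta\langle S(\tau)S(0)\rangle d\tau$.

**Many-Body Problem (Exact Bounds):** Let $\Xi$ be the grand partition function and $\Xi_a$ that of the free scattering states. To include a local field, we allow $B_\sigma,Z_\sigma,A_\sigma$ to depend on spin. We then set $B=\max B_\sigma$ and $Z=\min Z_\sigma$. Define

$$\Phi=-T\ln\frac{\Xi}{\Xi_a},\qquad \Phi_3=-T\ln\Big(1+\sum_\sigma ze^{\beta B_\sigma}+z^2e^{\beta B_2}\Big).$$

**Theorem 1.** *Consider any bath with non-negative energies, a bound state for each spin, and $\Delta>0$. For all $T>0$, all $\mu$ and all $0<U\le\infty$,*

$$\Phi\ge\Phi_3 .\tag{2}$$

*Choose $\kappa\in[0,B]$ and an integer $M\ge1$, and let $\eta=\max_\sigma\int_{[0,\kappa)}A_\sigma$. If $\eta+M^{-2}\le Z^2\Delta/4B$, then*

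$$\Phi\le\Phi_3+\frac{14B^2}{Z^2\Delta}\big(\eta+M^{-2}\big)+2MT\ln\big(1+e^{\beta(\mu-\kappa)}\big).\tag{3}$$

The bound (2) requires no small parameter. Setting $\mu=0$ and $T\to0$ gives $H\ge-B_2$ for every particle number, so no third fermion can bind.

For small $\mu>0$, take $\kappa=\mu$, then $T\to0$, then $M\to\infty$. Let $E$ be the ground-state value of $H-\mu N$, and $E_a$ that of the free scattering states. Then

$$0\le E-(E_a-B_2-2\mu)\le\frac{14B^2}{Z^2\Delta}\int_0^\mu A .\tag{4}$$

The Fermi sea thus enters only through the impurity weight that it carries. In the Rashba gas at fixed density this weight is $O(\lambda^{-8})$. The order of the error is optimal, since first-order perturbation theory in $U$ gives $U(2Z\eta+\eta^2)$ for the middle expression.

**Ground State (Exact):** Let $B_0=\gamma^{1/(1-r)}$, which is proportional to $\lambda^{4/3}$ in the Rashba gas. We send $\lambda\to\infty$ at fixed $V$ and $k_F$, with $\varepsilon_d=o(B_0)$ and $U=uB_0$ for fixed $u\in(0,\infty]$. In units of $B_0$, the function $F$ tends to $1/(x-x^r)$. Hence $B/B_0\to1$ and $Z\to1/(1-r)$. In the next theorem $F$, $\nu$ and $Z$ denote these limits.

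**Theorem 2.** *The ratio $B_2/B_0$ tends to the unique root $b\in(1,2)$ of $u^{-1}+\int\nu(d\omega)F(b+\omega)=0$. The moment of the two-fermion singlet tends to*

$$m_2=\frac2{\mathcal N}\Big[\int\nu(d\omega)F(b+\omega)^2-u^{-2}\Big],\qquad \mathcal N=\iint\frac{\nu(d\omega)\nu(d\omega')}{(\omega+\omega'+b)^2}.\tag{5}$$

*At $u=\infty$, $m_2<Z$ for every $r\in(-1,0)$. At $u=\infty$ and $r=-1/2$,*

$$0.154<b-1<0.156,\qquad 0.615<m_2<0.635 .\tag{6}$$

The first enclosure confirms the constant $0.155$ in the variational estimate of Ref. [1]. The second shows that the identification of the moment with $Z$ is only approximate. Theorem 3 below implies that $m_2$ is also the limiting moment of the many-body ground state.

**Finite Temperature (Fixed Density):** In a closed gas, $\mu$ is fixed by $n_0=\int\rho(\omega)\,d\omega/(e^{\beta(\omega-\mu)}+1)$. Define probabilities by

$$P_0:P_1:P_2=1:2ze^{\beta B}:z^2e^{\beta B_2}.$$

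**Theorem 3.** *In the limit above, uniformly in $T\in(0,\infty)$,*

$$\langle S^2\rangle=ZP_1+m_2P_2+o(1),\qquad T\chi=Z^2P_1+o(1).\tag{7}$$

To see what (7) implies, put $a=1+r$. Define $\mu_0$ by $n_0=\lambda^{1-2r}\mu_0^a/(\sqrt2\pi^2a)$, and let $\ell=\ln(B_0/\mu_0)$. For the Rashba gas, $\mu_0=k_F^6/18\lambda^4$ and $\ell\simeq\frac{16}3\ln(\lambda/k_F)$. For $\mu_0\ll T\le B_0$ the fugacity is

$$z\simeq(\mu_0/T)^a/\Gamma(1+a).\tag{8}$$

At $T=tB_0/a\ell$ with $t$ fixed, the limits as $\lambda\to\infty$ form three plateaus:

| Range | Bound fermions | $\langle S^2\rangle$ | $T\chi$ |
|---|---|---|---|
| $0<t<b-1$ | two (singlet) | $m_2$ | $0$ |
| $b-1<t<1$ | one | $Z$ | $Z^2$ |
| $t>1$ | none | $0$ | $0$ |

The steps between them have relative width of order $1/\ell$. The moment is screened at the temperature $T_K$ where $P_1=P_2$, and lost at the temperature $T_1$ where $P_0=P_1$. For the Rashba gas, in terms of Lambert's function $W$,

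$$T_K\simeq\frac{2\Delta}{W(2\pi\Delta/\mu_0)}\simeq\frac{3\Delta}{8\ln(\lambda/k_F)},\qquad T_1\simeq\frac{2B}{W(\pi B/8\mu_0)} .\tag{9}$$

At $U=\infty$, the plateau with moment $2/3$ and Curie constant $4/9$ spans a factor $T_1/T_K\to1/(b-1)\approx6.5$.

**Discussion:** The fraction $Z$ belongs to the singly occupied bound state. That state is selected by entropy: increasing $\lambda$ enlarges the phase space at the band edge, so the singlet gives up a fermion well below $T=\Delta$. The weights $P_i$ are those of Saha ionization and of multiply charged defects in semiconductors [8]. Theorem 1 shows that they are asymptotically exact for a hybridized impurity of any repulsion.

The ensemble matters. The simulations of Ref. [1] hold $\mu$ at its zero-temperature value. In that ensemble we obtain $\langle S^2\rangle\to m_2$ and $T\chi\to0$ whenever $T=o(B_0)$ (SI, S5), so no Curie plateau exists on that scale. Our bounds do not close when $T\sim B_0$ at fixed $\mu\approx0$, or when $\mu\sim B_0$. They therefore do not test the finite-temperature data of Refs. [1,5] in those regimes. They also do not determine the finite value of $\chi$ at $T=0$.

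For a closed gas, the screening temperature is $\lambda^{4/3}/\ln\lambda$ up to a constant. It is still far above $E_F$ at large $\lambda$. At large $U$, heating through $T_K$ should increase the moment before it disappears at $T_1$.

---

# Supplementary Information

## S1. Hamiltonian and Two-Fermion Problem

We first work at finite volume and cutoff. The spin-orbit term is odd in momentum, so the hybridization matrix is proportional to the identity. Thus $d_\uparrow$ and $d_\downarrow$ generate orthogonal one-particle subspaces. All other modes decouple and cancel in $\Xi/\Xi_a$.

By eigenvalue interlacing, each subspace has at most one negative level. Therefore

$$H=H_0+UD^\dagger D,\qquad H_0=\sum_\sigma\Big(-B_\sigma b_\sigma^\dagger b_\sigma+\sum_j\omega_{j\sigma}a^\dagger_{j\sigma}a_{j\sigma}\Big),\qquad\omega_{j\sigma}\ge0,$$

where

$$D=d_\downarrow d_\uparrow,\qquad d_\sigma=\sqrt{Z_\sigma}\,b_\sigma+a_\sigma,\qquad a_\sigma=\sum_jf_{j\sigma}a_{j\sigma},\qquad f_{j\sigma}>0 .$$

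In a finite model, $\int A_\sigma\varphi$ means $\sum_jf_{j\sigma}^2\varphi(\omega_{j\sigma})$. We set $K=\sum_{j\sigma}(\omega_{j\sigma}-\mu)a^\dagger_{j\sigma}a_{j\sigma}$, so that $\Xi_a=\mathrm{Tr}\,e^{-\beta K}$.

We prove Theorem 1 for finite models with $U<\infty$. The case $U=\infty$ follows by taking the limit in the finite model. When the volume and cutoff are removed, $\nu$ converges weakly, and $B_\sigma$, $Z_\sigma$ and $B_2$ converge. The bounds then pass to every limit point, and all infinite-volume statements are meant in this sense.

For one $\uparrow$ and one $\downarrow$ fermion the interaction has rank one, as in Ref. [6]. Write $B_2=B_\uparrow+B_\downarrow-w$ and $\zeta^2=Z_\uparrow Z_\downarrow$. The lowest eigenvalue is given by

$$w\,[U^{-1}+R(w)]=\zeta^2,\tag{S1.1}$$

$$R(w)=\sum_\sigma Z_\sigma\int\frac{A_{\bar\sigma}(\omega)\,d\omega}{\omega+B_{\bar\sigma}-w}+\iint\frac{A_\uparrow(\omega)A_\downarrow(\omega')\,d\omega\,d\omega'}{\omega+\omega'+B_\uparrow+B_\downarrow-w}.\tag{S1.2}$$

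Here $w>0$, and the root is taken before the first singularity of the increasing function $R$. Note that $\Delta=\min B_\sigma-w$. Equivalently, $R(w)=\sum_\alpha y_\alpha^2/(E_\alpha+B_2)$. The index $\alpha$ runs over the $\uparrow\downarrow$ eigenstates of $H_0$ other than $b_\uparrow^\dagger b^\dagger_\downarrow|0\rangle$, with energies $E_\alpha$ and amplitudes $y_\alpha=\langle\alpha|D^\dagger|0\rangle$.

With spin symmetry, (S1.1) reads $U^{-1}+\Pi(B_2)=0$, where $\Pi(x)=\int\nu(d\omega)F(x+\omega)$. This function decreases on $(B,2B)$ and tends to $-\infty$ at $2B$. For the bath (1), $F(0^+)=0$ and $F>0$ on $(B,\infty)$. Hence $\Pi(B^+)=\int A(\omega)F(B+\omega)d\omega>0$. There is therefore a unique root in $(B,2B)$ for every $U\le\infty$, and $\Delta>0$.

## S2. Upper Bound on the Partition Function

*Step 1: a simpler Hamiltonian.* Let $P=b_\downarrow b_\uparrow$ and $c=w/\zeta$. Expanding $(UD-cP)^\dagger(UD-cP)\ge0$ gives

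$$H\ge H'\equiv H_0+(2c\zeta-c^2/U)P^\dagger P+c(Y+Y^\dagger),$$

$$Y=\big(\sqrt{Z_\uparrow}\,b^\dagger_\uparrow a^\dagger_\downarrow+\sqrt{Z_\downarrow}\,a^\dagger_\uparrow b^\dagger_\downarrow+a^\dagger_\uparrow a^\dagger_\downarrow\big)P .$$

By the min-max principle, $\Xi\le\mathrm{Tr}\,e^{-\beta(H'-\mu N)}$.

The operator $Y$ acts only on the sector in which $b$ is doubly occupied. Its three terms lead to three different sectors. The diagonal part of $H'-\mu N$ in the doubly occupied sector is $K+E_c-2\mu$, where $E_c=-B_\uparrow-B_\downarrow+2c\zeta-c^2/U$.

*Step 2: expansion in $Y$.* The zeroth-order term of the trace is

$$\Xi_a\Big(1+\sum_\sigma ze^{\beta B_\sigma}+z^2e^{-\beta E_c}\Big).$$

At higher orders $Y$ and $Y^\dagger$ must alternate. By cyclicity, the term of order $2n$ is

$$\frac\beta n\int\mathrm{Tr}\prod_{i=1}^ne^{-\tau_i(K+E_c-2\mu)}\,\mathcal M(t_i),\qquad \mathcal M(t)=c^2Y^\dagger e^{-t(H_0-\mu N)}Y .\tag{S2.1}$$

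The integral runs over $\tau_i,t_i\ge0$ with $\sum(\tau_i+t_i)=\beta$. The trace is over the Fock space of the scattering states.

*Step 3: bounding each excursion.* Put $\tilde a_\sigma=\sum_jf_{j\sigma}e^{-t(\omega_{j\sigma}-\mu)/2}a_{j\sigma}$. The anticommutation relations give

$$a_\sigma e^{-tK}a_\sigma^\dagger=e^{-tK/2}\tilde a_\sigma\tilde a^\dagger_\sigma e^{-tK/2}\le\Big(\int A_\sigma(\omega)e^{-t(\omega-\mu)}d\omega\Big)e^{-tK}.\tag{S2.2}$$

Apply this once to each of the first two terms of $Y$, and twice to the third. There are no cross terms, so

$$0\le\mathcal M(t)\le e^{2t\mu}k(t)\,e^{-tK},\qquad k(t)=c^2\sum_\alpha y_\alpha^2e^{-tE_\alpha}.$$

By the min-max principle, the Schatten norm satisfies $\|\mathcal M(t)\|_{\beta/t}\le e^{2t\mu}k(t)\,\Xi_a^{t/\beta}$.

Hölder's inequality states that $|\mathrm{Tr}\prod X_i|\le\prod\|X_i\|_{p_i}$ when $\sum p_i^{-1}=1$ [9]. It bounds (S2.1) by

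$$\Xi_a\,z^2\,\frac\beta n\int\prod_{i=1}^ne^{-\tau_iE_c}k(t_i).$$

*Step 4: resummation.* Apart from the factor $\Xi_az^2$, these are the terms in the expansion of $\mathrm{Tr}\,e^{-\beta\mathsf h}$ for the matrix

$$\mathsf h=\begin{pmatrix}E_c&c\,y^T\\c\,y&\mathrm{diag}(E_\alpha)\end{pmatrix}.$$

Therefore

$$\frac\Xi{\Xi_a}\le1+\sum_\sigma ze^{\beta B_\sigma}+z^2\Big(\mathrm{Tr}\,e^{-\beta\mathsf h}-\sum_\alpha e^{-\beta E_\alpha}\Big).$$

By interlacing, the $(j+1)$-th eigenvalue of $\mathsf h$ is at least the $j$-th smallest $E_\alpha$. The last bracket is thus at most the Boltzmann factor of the lowest eigenvalue of $\mathsf h$.

Equation (S1.1) and $c=w/\zeta$ give

$$E_c+B_2=w-c^2/U=c^2\sum_\alpha\frac{y_\alpha^2}{E_\alpha+B_2}.$$

So $-B_2$ is an eigenvalue of $\mathsf h$. It lies below every $E_\alpha$ and is therefore the lowest one. This proves (2). ∎

## S3. Lower Bound on the Partition Function

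We keep one orbital per energy bin, as in Wilson's discretization [10], and merge the lowest bin with the bound state.

*Step 1: decoupling.* For each spin, block $0$ consists of $b$ and the modes with $\omega<\kappa$. Blocks $1,\dots,M$ correspond to intervals that partition $[\kappa,\infty)$. We choose them so that $(\omega+\Delta)^{-1/2}$ varies by at most $\Delta^{-1/2}/M$ on each. Let $L$ be the span of the projections of the impurity orbital onto the blocks.

The interaction acts only in $L$. The hopping between $L$ and $L^\perp$ has zero mean in the decoupled Gibbs state. The Peierls-Bogoliubov inequality then gives $\Xi\ge\Xi_L\,\Xi_{L^\perp}$, where each factor uses the Hamiltonian compressed to that subspace.

Compress a Hermitian matrix with ordered eigenvalues $x_j$ to a hyperplane. The new eigenvalues satisfy $x'_j\le x_{j+1}$. Its free-fermion partition function is therefore at least that of the original matrix with the lowest level deleted. In block $0$ the deleted level is $b$, and in the other blocks it is at least $\kappa$. Hence

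$$\Xi_{L^\perp}\ge\Xi_a\big(1+e^{\beta(\mu-\kappa)}\big)^{-2M}.\tag{S3.1}$$

In $L$, each block is replaced by a single level with the same impurity weight and mean energy. We mark the quantities of this model with primes, and put $\epsilon=\eta+M^{-2}\le Z^2\Delta/4B$. Then

$$Z_\sigma\le Z'_\sigma\le Z_\sigma+\eta,\qquad 0\le B_\sigma-B'_\sigma\le2B\eta/Z\le\Delta/2 .$$

Keeping only the lowest state in four particle-number sectors gives

$$\Xi_L\ge1+\sum_\sigma ze^{\beta B'_\sigma}+z^2e^{\beta B_2'}.\tag{S3.2}$$

*Step 2: the change in $B_2$.* For a random variable $X\in[p,q]$ with $p>0$, we have $1/X\le(p+q-X)/pq$. Averaging and using the arithmetic-geometric mean inequality gives

$$\langle X^{-1}\rangle-\langle X\rangle^{-1}\le(p^{-1/2}-q^{-1/2})^2 .$$

Apply this to $X=\omega+x$ in each bin, with $x\ge\Delta$. The right side decreases with $x$, so it is at most $1/(M^2\Delta)$. Including the weight removed from $[0,\kappa)$, we obtain

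$$\int\frac{A_\sigma-A'_\sigma}{\omega+x}\,d\omega\le\frac\epsilon\Delta\qquad(x\ge\Delta).$$

In (S1.2), the replacements $Z_\sigma\to Z'_\sigma$ and $B_\sigma\to B'_\sigma$ only increase $R(w)$, and all denominators stay positive. Replacing $A$ by $A'$ one factor at a time costs at most $\sum_\sigma[Z_\sigma+(1-Z_\sigma)]\epsilon/\Delta$. Thus $R'(w)\ge R(w)-2\epsilon/\Delta$.

Either $w'\le w$, or the monotonicity of $R'$ and (S1.1) give

$$w'\le\frac{\zeta'^2}{\zeta^2/w-2\epsilon/\Delta}\le w\,\frac{(1+\epsilon/Z)^2}{1-\xi},\qquad \xi=\frac{2\epsilon B}{Z^2\Delta}\le\frac12 .$$

Use $(1+\epsilon/Z)^2\le1+3\epsilon/Z$, $(1-\xi)^{-1}\le1+2\xi$ and $w\le B$. In both cases $w'-w\le B(2\xi+6\epsilon/Z)$. Since $\Delta\le B$ and $Z\le1$,

$$B_2-B_2'\le\frac{4B\epsilon}Z+B\Big(2\xi+\frac{6\epsilon}Z\Big)\le\frac{14B^2\epsilon}{Z^2\Delta}.$$

The same bound holds for $B_\sigma-B_\sigma'$. Together with (S3.1) and (S3.2), this proves (3). ∎

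## S4. Moment of the Singlet

We use units with $B_0=1$. The term $V^2\sqrt x$ in (1) then has a coefficient $O(B_0^{-1/2})$, which vanishes in the limit. So $\nu$ converges weakly, its pole converges, and by (S1.1) so does $B_2$.

The two-fermion ground state is $\psi=(H_0+b)^{-1}D^\dagger|0\rangle$. Put $Q=\int\nu(d\omega)F(b+\omega)^2$. Then

$$\|\psi\|^2=\mathcal N=-\Pi'(b),\qquad\|d_\sigma\psi\|^2=Q,\qquad\|D\psi\|^2=\Pi(b)^2=u^{-2}.$$

Since $S^2=n_\uparrow+n_\downarrow-2n_\uparrow n_\downarrow$, this gives (5).

*Strict inequality.* Let $u=\infty$, and restore $\gamma$ in $F=1/(x-\gamma x^r)$. Under $(x,\gamma)\to(tx,t^{1-r}\gamma)$, both $F$ and $\Pi$ are multiplied by $1/t$. Euler's relation at $\Pi(b)=0$ reads $Zb\mathcal N=\gamma\partial_\gamma\Pi$.

We also have $\gamma\partial_\gamma F=xF^2-F$, and $\Pi$ is a symmetric bilinear form in $\nu$. At $\gamma=1$ it follows that

$$Zb\mathcal N=2bQ+2I,\qquad I=\int\nu(d\omega)\,\omega F(b+\omega)^2 .$$

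Hence $m_2=Z-2I/(b\mathcal N)$.

The condition $\Pi(b)=0$ gives $ZF(b-1)=-\int A\,F(b+\omega)\,d\omega$. The condition $F(0^+)=0$ gives $\int A\,d\omega/\omega=Z$. Therefore

$$I=\int A\,\omega F(b+\omega)^2d\omega-\frac{\big(\int A\,F(b+\omega)\,d\omega\big)^2}{\int A\,d\omega/\omega}.$$

This is positive by the Cauchy-Schwarz inequality. Equality would require $F(b+\omega)\propto1/\omega$, whereas $F(b+\omega)$ is bounded as $\omega\to0$. So $m_2<Z$.

*The Rashba gas.* For $r=-1/2$ and $u=\infty$, subtracting the pole gives

$$g(x)\equiv\int\frac{A\,d\omega}{\omega+x}=F(x)-\frac{2}{3(x-1)}=\frac1{3[x+\vartheta(x)]},\qquad\vartheta(x)=2-\frac3{2+\sqrt x}.$$

Thus $|g'|=3g^2(1+\vartheta')$. To the digits shown:

| $x$ | 0.154 | 0.156 | 2.05 | 2.17 |
|---|---|---|---|---|
| $g$ | 0.37035 | 0.36899 | 0.10496 | 0.10082 |
| $-g'$ | 0.68627 | 0.67890 | 0.03599 | 0.03307 |

For $x\ge1.154$ we have $\vartheta>1.02$ and $0<\vartheta'<0.15$. Since $\vartheta$ is concave, its tangent at $x=9/4$ gives $x+\vartheta\le(53x+47)/49$. For $\Delta=b-1\in[0.154,0.156]$ and $\omega\ge0$, these bounds imply

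$$\frac{0.308}{\omega+2.05}\le g(b+\omega)\le\frac1{3(\omega+2.17)} .$$

Integrating against $A$, with partial fractions for $C_2$, gives

$$\begin{aligned}
C_1&=\int A\,g(b+\omega)\,d\omega\in(0.0323,\,0.0337),&C_2&=\int\frac{A\,g(b+\omega)}{\omega+\Delta}d\omega\in(0.0429,\,0.0446),\\
C_3&=\int A\,g(b+\omega)^2d\omega\in(0.0034,\,0.0037),&C_4&=\int A\,|g'(b+\omega)|\,d\omega\in(0.0102,\,0.0128).
\end{aligned}$$

The equation $\Pi(b)=0$ reads

$$\frac4{9(1-\Delta)}-\frac43g(\Delta)=C_1 .$$

The left side is below $0.0316$ at $\Delta=0.154$ and above $0.0346$ at $\Delta=0.156$. The root therefore lies between these values. On that interval $0.1744<F(\Delta)^2<0.1772$, and

$$Q=\tfrac23F(\Delta)^2+\tfrac49|g'(\Delta)|+\tfrac43C_2+C_3\in(0.478,\,0.487),$$

$$\mathcal N=\frac4{9(1-\Delta)^2}+\tfrac43|g'(\Delta)|+C_4\in(1.536,\,1.552).$$

Thus $m_2=2Q/\mathcal N\in(0.615,0.635)$, which completes the proof of Theorem 2. ∎

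## S5. Observables at Fixed Density

*Fugacity.* The Fermi function $n_F(\omega)$ lies between $ze^{-\beta\omega}/(1+z)$ and $ze^{-\beta\omega}$. With $z_0=(\mu_0/T)^a/\Gamma(1+a)$, the density equation gives

$$\frac z{1+z}\le z_0\quad(\text{all }T),\qquad z\ge z_0\,(1-o(1))\quad(T\le B_0).\tag{S5.1}$$

The second bound uses $B_0=o(\lambda^2)$ to neglect the $\sqrt\omega$ term in $\rho$. Also $\mu\le2^{1/a}\mu_0$, because $n_F\ge1/2$ below $\mu$. The bounds (S5.1) prove (8), and (8) gives the plateaus and (9).

*Generating functions.* Let $\Xi(s,h)$ be the partition function of $H+sS^2-hS$. This is the same model with $\varepsilon_{d\sigma}=\varepsilon_d+s\mp h$ and repulsion $U-2s$. For $|s|,|h|\le s_0B_0$ with a small fixed $s_0$, continuity keeps $Z$, $\Delta/B_0$ and $B/B_0$ bounded above and below. Theorem 1 then applies with uniform constants.

Consider any sequence with $\lambda\to\infty$ along which $T=o(B_0)$ and the $P_i$ converge. We will show that, for real $x$ and $y$,

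$$\frac{\Xi(Tx,0)}{\Xi(0,0)}\to P_0+P_1e^{-Zx}+P_2e^{-m_2x},\qquad\frac{\Xi(0,Ty)}{\Xi(0,0)}\to P_0+P_1\cosh Zy+P_2 .\tag{S5.2}$$

The left sides are entire functions. The Dyson expansion and Hölder's inequality bound them by $e^{|x|}$ and $e^{|y|}$. By Vitali's theorem their derivatives converge as well. The first derivative in $x$ at zero is $-\langle S^2\rangle$, and the second derivative in $y$ at zero is $T\chi$. So (S5.2) implies (7).

We use two facts.

(i) Suppose convex functions $\varphi_\lambda$ converge near $0$ to a function $\varphi$ that is differentiable at $0$. Then $[\varphi_\lambda(s_\lambda)-\varphi_\lambda(0)]/s_\lambda\to\varphi'(0)$ for any $s_\lambda\to0$. This follows from the monotonicity of difference quotients, as in Ref. [11]. It applies to $B_\sigma$ and $B_2$, which are convex in $(s,h)$ and converge in units of $B_0$. By the Hellmann-Feynman theorem, the limiting derivatives are $\partial B_\sigma/\partial\varepsilon_{d\sigma}=-Z$, $\partial_sB_2=-m_2$ and $\partial_hB_2=0$.

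(ii) Since $\partial\omega_{j\sigma}/\partial\varepsilon_{d\sigma}=f_{j\sigma}^2$, we have $-T\,\partial\ln\Xi_a/\partial\varepsilon_{d\sigma}=\int A_\sigma n_F$.

To prove uniformity in $T$, it suffices to treat subsequences that lie in one of three ranges.

*Low temperature, $T\le B_0/\ell^2$.* By (S5.1), $-T(a\ell+O(1))\le\mu\le2^{1/a}\mu_0$. Hence $\mu=o(B_0)$ and $P_2\to1$.

Apply Theorem 1 with $\kappa=0$, and send $M\to\infty$ after $\lambda\to\infty$. Since $T\ln(1+z)=o(B_0)$, we get $\Phi=-B_2(s,h)+o(B_0)$. Also $\int A_\sigma n_F\to0$, because the limiting continuum has no atom at $\omega=0$. By (ii),

$$T\ln\frac{\Xi(s,h)}{\Xi(0,0)}=B_2(s,h)-B_2(0,0)+o(B_0).$$

The left side is convex in $(s,h)$, so (i) gives (S5.2) with $P_2=1$. This argument uses only $T,|\mu|=o(B_0)$. It therefore also proves the statement on fixed $\mu$ in the Discussion.

*Intermediate temperature, $B_0/\ell^2\le T\le B_0/\sqrt\ell$.* Here $z=O(\ell^{2a}e^{-a\ell})$. Take $\kappa=0$ and $M=\lceil\ell^2\rceil$ in Theorem 1. Then

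$$0\le\beta(\Phi-\Phi_3)\le O(\ell^{-2})+2Mz\to0 .$$

Since $\int A_\sigma n_F\le z$, fact (ii) shows that $\ln\Xi_a$ changes by $o(1)$ under $s=Tx$ or $h=Ty$. By (i):

- under $s=Tx$, $\beta B_\sigma$ changes by $-Zx+o(1)$ and $\beta B_2$ by $-m_2x+o(1)$;
- under $h=Ty$, $\beta B_\sigma$ changes by $\pm Zy+o(1)$ and $\beta B_2$ by $o(1)$.

Inserting these changes into $e^{-\beta\Phi_3}$ gives (S5.2).

*High temperature, $T\ge B_0/\sqrt\ell$.* Now $ze^{\beta B}\to0$ by (S5.1), so $P_0\to1$. We bound the observables directly.

Let $\Xi_c$ be the partition function of the bath alone. Restricting to an empty impurity gives $\Xi\ge\Xi_c$, by Peierls' inequality. Lowering $\varepsilon_d$ by $T$ increases $B$ by at most $T$. Dropping $U$ and using interlacing then gives $\Xi|_{\varepsilon_d-T}\le\Xi_c(1+ze^{\beta B+1})^2$. Since $\ln\Xi$ is convex in $\varepsilon_d$,

$$0\le T\chi\le\langle S^2\rangle\le\langle n_\uparrow+n_\downarrow\rangle\le\ln\frac{\Xi|_{\varepsilon_d-T}}{\Xi}\le2ze^{\beta B+1}\to0 .$$

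This completes the proof of Theorem 3. ∎

## S6. The Kondo Chain at Fixed Electron Number

Shchadilova, Vojta and Haque [7] considered a spin $\frac12$ coupled by $J\,\mathbf S_{\rm imp}\cdot\mathbf s_0$, with $J>0$, to a ring with unit hopping. For one electron on an infinite ring they found the energy gain

$$E_J=\sqrt{4+9J^2/16}-2 .$$

They conjectured the same gain for any fixed odd number $N_c$ of electrons. We prove it for every fixed $N_c\ge1$.

Measure one-particle energies from the band bottom, and let $\hat n_0$ count the electrons on site $0$. Define

$$X=\big(\langle\downarrow|\,c_{0\uparrow}-\langle\uparrow|\,c_{0\downarrow}\big)/\sqrt2,$$

where the bras act on the impurity spin. Then $\mathbf S_{\rm imp}\cdot\mathbf s_0=\hat n_0/4-X^\dagger X$. Thus $H=K_1-JX^\dagger X$, where $K_1\ge0$ is the hopping term plus $J\hat n_0/4$.

Let $g_0(E)$ and $g_1=g_0/(1+Jg_0/4)$ be the one-particle resolvents at site $0$ and energy $-E<0$, without and with this potential. Take the Laplace transform of the analogue of (S2.2) and use $e^{-tK_1}\le1$. This gives

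$$X(K_1+E)^{-1}X^\dagger=\tfrac12\sum_\sigma c_{0\sigma}(K_1+E)^{-1}c^\dagger_{0\sigma}\le g_1(E).$$

Choose $E$ so that $Jg_1(E)=1$, which is equivalent to $\frac34Jg_0(E)=1$. Then $JX^\dagger X\le K_1+E$, so $H\ge-E$ for every $N_c$. As the ring grows, $g_0\to[E(E+4)]^{-1/2}$, and hence $E\to E_J$.

Conversely, put one electron in the localized singlet and the other $N_c-1$ in distant, slowly varying orbitals. This state has energy $-E_J+o(1)$. The ground-state energy at $J=0$ tends to zero, so the energy gain tends to $E_J$. ∎
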